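# SZILARD'S ENGINE WITH MANY MOLECULES: HOW MUCH WORK CAN ONE PISTON DELIVER?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest work per cycle of a Szilard engine with $N$ interacting molecules whose only control is a single piston. A quantum lattice liquid with fixed nearest-neighbor forces approaches the information-theoretic limit $k_BT\ln(N+1)$ at temperatures of order $1/\ln N$. For every $N\ge3$ the same limit is approached between bare walls with a suitable pair potential. At a fixed low temperature a classical lattice gas delivers $\frac12k_BT\ln N+O(1)$, and the coefficient $\frac12$ is optimal.

## I. INTRODUCTION

The engine which Szilard described in 1929 [1] holds one molecule, asks one binary question about it, and turns the answer into the work $k_BT\ln2$. Zurek [2] gave this engine a quantum description. He showed that the measurement, rather than the insertion of the piston, raises the free energy of the gas. Following Bennett [3], he traced the compensating cost to the resetting of the demon's memory. For one molecule, what the piston earns from a bit matches the cost of that bit.

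With $N$ identical molecules the demon can count how many lie to the left of the piston. There are $N+1$ possible answers, so the second law with feedback [4] limits the work per cycle to

$$W\le k_BT\ln(N+1).\tag{1}$$

The one-piston engines studied so far fall well short of Eq. (1). Kim, Sagawa, De Liberato and Ueda [5] derived the work of the $N$-molecule quantum cycle. The best medium we know of is that of Bengtsson et al. [6], who used bosons with a contact attraction. They found numerically about $1.12\,k_BT\ln2$ for $N=4$, with perturbative evidence of further growth in $N$. They took $k_BT\ln2$ as the classical maximum, and remarked that full conversion of information is hard to achieve for $N\ge2$. Classical ideal and dilute gases are treated in Refs. [7,8].

Full conversion has been obtained by giving the demon more controls: traps or a compressible box [9], general reversible operations [10], or an interaction which is retuned during the cycle [11]. The last scheme attains Eq. (1). Work growing with $N$ has also been reported for self-propelled particles, which are out of equilibrium [12]. A phase transition has been used to realize a one-bit engine [13].

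We shall show that the piston alone is enough. In Sec. III we construct a quantum engine, with forces independent of $N$, for which

$$W=k_BT\,[\ln(N+1)-o(1)]\tag{2}$$

at temperatures of order $1/\ln N$. Its walls attract the molecules. In Sec. IV we dispense with this attraction, at the price of a specially designed pair potential. In Sec. V we hold the temperature fixed, and prove for classical lattice gases the sharp law

$$W=\tfrac12k_BT\ln N+O(1).\tag{3}$$

The work of a single cycle is therefore unbounded, in absolute terms as well as in units of $k_BT$. Section II recalls the cycle to which these statements refer.

## II. THE CYCLE AND THE DEMON'S ACCOUNT

We use the quasistatic, isothermal cycle of Refs. [5,6], and write $\beta=1/k_BT$. Let $Z$ be the partition function without the piston. Let $Z_n(\ell)$ be the partition function with the piston at $\ell$ and $n$ molecules to its left, and put

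$$p_n(\ell)=Z_n(\ell)\Big/\sum_mZ_m(\ell).$$

Inserting the piston at $\ell_*$ yields the work $k_BT\ln[\sum_mZ_m(\ell_*)/Z]$. The demon measures $n$, and the piston is moved to a position $\ell_n$, which yields $k_BT\ln[Z_n(\ell_n)/Z_n(\ell_*)]$. The piston is then withdrawn. Molecules first leak through it without doing work, and the rest of the withdrawal yields $k_BT\ln[Z/\sum_mZ_m(\ell_n)]$. With the best choice of each $\ell_n$, the average work is

$$W=k_BT\sum_{n=0}^Np_n\ln\frac{\hat p_n}{p_n},\qquad p_n=p_n(\ell_*),\quad \hat p_n=\max_\ell p_n(\ell).\tag{4}$$

No term of this sum is negative. The piston may be pushed against either end wall, so $\hat p_0=\hat p_N=1$. On a lattice the piston advances by emptying the adjacent layer of sites with its repulsive potential and handing that layer to the other compartment. This conserves $n$, so Eq. (4) applies there too.

The demon can be treated as in Ref. [2], with a pointer of $N+1$ states shifted by $n$. The state of the gas commutes with $n$ and is left unchanged. The pointer acquires the entropy $k_BI$, where $I=-\sum p_n\ln p_n$, and resetting it costs at least $k_BTI$. Equation (4) and Jensen's inequality give

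$$W\le k_BTI,\qquad W\le k_BT\ln\sum_n\hat p_n.\tag{5}$$

The last sum is the efficacy of Ref. [14].

To approach Eq. (1), all outcomes must be about equally likely at $\ell_*$, while each outcome must be nearly certain at some other position. Cold ideal bosons meet the first condition, and cold fermions the second [11]. We need one substance which meets both.

## III. A QUANTUM LIQUID WHICH WETS THE WALLS

Let the cylinder be a chain of $L$ sites, each holding at most one molecule. The molecules may be hard-core bosons or spinless fermions, which have the same spectrum on an open chain. They hop with amplitude $t>0$ and attract each other with energy $V>2t$ on adjacent sites. Each end wall attracts a molecule next to it with energy $u$.

The piston sits on a bond and removes the hopping and the attraction across it. Each of its faces attracts an adjacent molecule with energy $u'$. A compartment of $\ell$ sites, numbered from the end wall, has the Hamiltonian

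$$H=-\sum_{j=1}^{\ell-1}\left[t(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j)+Vn_jn_{j+1}\right]-un_1-u'n_\ell.\tag{6}$$

Define $0<q<1$ by $V=t(q+1/q)$, and let $\Delta=V-2t$. We assume that

$$u=t/q+h,\qquad u'=tq+g,\qquad h\ge0,\quad 0<g<\Delta.\tag{7}$$

The mechanism is easiest to see for $t\to0$ and $u=V$. The molecules form two films, one on each end wall. Transferring a molecule from one film to the other costs nothing, so all $N+1$ divisions are equally likely. A piston inserted between the films does not disturb them. A piston which just touches a film of thickness $n$ lowers the energy, and so singles out that thickness. We now show that this survives quantum and thermal fluctuations.

Take $L$ even, $L>2N$ and $\ell_*=L/2$, and define

$$R=2e\,L^{(3-q)/(1-q)}e^{-\beta(\Delta-g)},\qquad \xi=\beta gq^{L/2-N}+R.\tag{8}$$

*For $h=0$ and $R\le1$, the work satisfies*

$$\frac{W}{k_BT}\ge\ln(N+1)-2\xi-Ne^{2\xi-\beta g(1-q)}.\tag{9}$$

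The derivation starts from the operator

$$K=\sum_{j=1}^{\ell-1}\left[tq\,n_j(1-n_{j+1})+\frac tq(1-n_j)n_{j+1}-t(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j)\right].\tag{10}$$

This is the kink Hamiltonian of the ferromagnetic XXZ chain, and we use two published facts about it. First, for each number $m$ of molecules it has exactly one ground state $\psi$. Its energy is zero, and its amplitude for molecules at $x_1<\dots<x_m$ is proportional to $q^{x_1+\dots+x_m}$ [15,16]. Second, all other eigenvalues are at least $V-2t\cos(\pi/\ell)\ge\Delta$ (Ref. [16], Proposition 2).

Expanding Eq. (10) shows that $H=G-Vm-h$, where

$$G=K+h(1-n_1)-gn_\ell.\tag{11}$$

The constants of the two compartments add up to $-VN-2h$ for every $n$. Hence

$$p_n(\ell)\propto z(n,\ell)\,z(N-n,L-\ell),$$

where $z(m,\ell)$ is the trace of $e^{-\beta G}$ over states with $m$ molecules.

Consider the occupations of the end sites in $\psi$. A cyclic shift to the right maps configurations with $n_\ell=1$ onto those with $n_1=1$, and lowers $\sum x_i$ by $\ell-m$. A shift to the left maps configurations with $n_1=0$ onto those with $n_\ell=0$, and lowers $\sum x_i$ by $m$. Therefore

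$$\langle\psi|n_\ell|\psi\rangle\le q^{2(\ell-m)},\qquad\langle\psi|1-n_1|\psi\rangle\le q^{2m}.\tag{12}$$

Let $\Pi=|\psi\rangle\langle\psi|$. Any two projectors obey $\|\Pi+\Pi'\|\le1+\|\Pi'\Pi\|$, so

$$G\ge\Delta(1-\Pi)-gn_\ell\ge g(1-\Pi-n_\ell)\ge-g\|n_\ell\Pi\|.$$

We also have $G\ge\Delta(1-\Pi)-g$, and we can use $\psi$ as a trial state. The eigenvalues $E_0\le E_1\le\dots$ of $G$ thus satisfy

$$-gq^{\ell-m}\le E_0\le hq^{2m},\qquad E_1\ge\Delta-g.\tag{13}$$

There are exponentially many excited states, but few of them lie low. Put $d_j=n_j-n_{j+1}$ and $A=t(q^{-1}-q)/2$. The hopping operator on a bond is at most $d_j^2$, so each term of Eq. (10) is at least $\frac\Delta2d_j^2-Ad_j$. Summing over $j$ gives

$$G\ge\frac\Delta2\sum_jd_j^2-A-g.$$

The right-hand side is an Ising chain. At the inverse temperature $\beta_0=(2/\Delta)\ln L$ we obtain

$$\mathrm{Tr}\,e^{-\beta_0G}\le2(1+1/L)^{\ell-1}e^{\beta_0(A+g)}\le2e\,e^{\beta_0(A+g)}.$$

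The condition $R\le1$ implies $\beta\ge\beta_0$. Since $2A/\Delta=(1+q)/(1-q)$, the excited states contribute to $z$ at most

$$e^{-(\beta-\beta_0)(\Delta-g)}\,\mathrm{Tr}\,e^{-\beta_0G}\le R.$$

Together with Eq. (13), this gives

$$\exp(-\beta hq^{2m})\le z(m,\ell)\le\exp(\beta gq^{\ell-m}+R),\qquad z(\ell,\ell)=e^{\beta g}.\tag{14}$$

Now set $h=0$. Every compartment with $\ell\ge L/2$ has $1\le z\le e^\xi$. At insertion, therefore, $p_n\le e^{2\xi}/(N+1)$, and $I\ge\ln(N+1)-2\xi$.

After the outcome $n\ge1$, move the piston to $\ell=n$, so that the left compartment is full. The competing values are $m<n$. By Eq. (14), each has a weight at most $e^{2\xi-\beta g(1-q)}$ relative to $n$. Hence

$$-\ln\hat p_n\le Ne^{2\xi-\beta g(1-q)}.\tag{15}$$

Substitution into Eq. (4) proves Eq. (9).

For a fixed $N$, the error in Eq. (9) tends to zero if $\beta\to\infty$ with $L$ proportional to $\beta$. The limit (1) is thus approached for every $N$.

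For large $N$, take $L=4N$ and $\beta=B\ln N$, with a sufficiently large constant $B$ depending only on $t$, $V$ and $g$. The error is then $O(1/N)$, which is Eq. (2). Moreover, Eq. (14) gives $p_n\ge e^{-2\xi}/(N+1)$, so every outcome separately yields nearly the same work.

One may object that $h=0$ is a fine tuning of the wall. It is not needed for large $N$. Fix any $h>0$, keep $L=4N$ and $\beta=B\ln N$, and let $r=O(\ln N)$ be the least integer with $\beta hq^{2r}\le1/N$. Then $z(m,\ell)\ge e^{-1/N}$ for $m\ge r$, so every $p_n$ is at most $e^{2\xi+2/N}/(N+1-2r)$. Equation (15) holds, with an extra factor $e^{1/N}$, for $n\le N-r$. The other outcomes have total probability $O(r/N)$, and their terms in Eq. (4) are nonnegative. Therefore

$$\frac{W}{k_BT}\ge\ln(N+1)-O\!\left(\frac{\ln^2N}{N}\right),$$

and Eq. (2) holds throughout the region (7).

## IV. THE ENGINE WITH BARE WALLS

A second objection is that the walls of Refs. [2,5,6] only confine the molecules. Let us therefore return to a continuous box of length $L$ with hard walls. The piston is now simply an impenetrable slab. The molecules interact through a pair potential $v(|x-x'|)$, which also acts across the slab.

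*For every $N\ge3$, every mass and temperature, and either statistics,*

$$\sup W=k_BT\ln(N+1),\tag{16}$$

*where the supremum is over $L$, the width of the slab, $\ell_*$, and bounded pair potentials.*

Measure all lengths in units of $L$, including the argument of $v$. Let $v$ be bounded and piecewise constant. As $L\to\infty$, the thermal wavelength becomes negligible. The $Z_n(\ell)$ then tend, up to a common factor, to the classical integrals of $e^{-\beta\sum v}$; this is the usual classical limit of the Feynman–Kac formula [17].

We shall use only finitely many piston positions. By dominated convergence we may also allow $v=+\infty$, and replace this value by a large constant afterwards. It is therefore enough to solve the classical problem.

We design $v$ so that the molecules can form only two rigid "combs." The short comb has $N$ teeth with a spacing $a$ close to $1/(2N)$. The long comb has $N$ teeth and spans the whole box:

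- For odd $N$, its spacing is $b=1/(N-1)$, and one tooth lies at $\ell_*=1/2$.
- For $N=2k$, it consists of two runs of $k$ teeth with spacing $b$, separated by a small central gap $\delta=1-(2k-2)b$. One tooth lies at $\ell_*=(1+\delta)/2$.

Choose $a$, $b$ and, in the even case, $\delta$ to be linearly independent over the rationals.

Let $\mathcal D$ be the finite set of distances which occur within either comb. Put $v=-U$ within $\eta$ of the distance $1$. Put $v=0$ within $\eta$ of the other elements of $\mathcal D$, and $v=+\infty$ elsewhere.

In a configuration of finite energy, each distance is near an element of $\mathcal D$. For three molecules in order, these elements add up to within $3\eta$. As $\mathcal D$ is finite, they add up exactly once $\eta$ is small. The span of the configuration is thus an element of $\mathcal D$ which is a sum of $N-1$ such elements. Rational independence leaves the following cases.

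If the span is a multiple of $a$, all gaps are multiples of $a$. The span is at most $(N-1)a$, so every gap equals $a$. For odd $N$ the same argument applies to $b$.

For $N=2k$, the span cannot be a multiple of $b$, since only multiples up to $(k-1)b$ are allowed. If the span is $\delta+ib$, with $i\le2k-2$, then one gap is $\delta$ and the others are $b$. Neither run can exceed $(k-1)b$, so $\delta$ is the central gap.

Only the two combs are therefore possible. The short one has energy zero and can slide. The long one has energy $-U$, and the walls pin each of its teeth to within $2\eta$.

Choose the slab width $d$ smaller than every gap of the long comb, and then take $\eta$ much smaller still. A piston centered at $\ell_*$ covers a tooth and excludes the long comb. For each internal shape of the short comb, the translations which give the outcome $n$ fill an interval. Up to $O(\eta)$, its length is

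$$a-d\quad(0<n<N),\qquad \tfrac12-(N-1)a-\tfrac d2\pm(\ell_*-\tfrac12)\quad(n=N,\,0).$$

By our choice of $a$, $\delta$ and $d$, all these lengths can be made arbitrarily close to $1/(2N)$. The $p_n$ are then arbitrarily close to $1/(N+1)$, independently of $U$.

After an outcome $0<n<N$, move the piston midway between teeth $n$ and $n+1$ of the long comb. That comb is now allowed, and its weight is a positive multiple of $e^{\beta U}$. The weight of the short comb does not depend on $U$. Thus $\hat p_n\to1$ as $U\to\infty$, and Eq. (16) follows.

This potential is artificial and depends on $N$. It shows that no bound better than Eq. (1) holds for general pair forces. It also shows that $k_BT\ln2$ does not limit interacting classical molecules.

## V. THE ENGINE AT A FIXED TEMPERATURE

In Sec. III the temperature decreased as $N$ grew, so the work remained comparable with the binding energy of one molecule. We now fix both the temperature and the forces.

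The cylinder is a tube of $L$ columns, with $L$ even. Each column is a ring of $M$ sites, with $M$ even, or $M=1$ for a chain. The tube holds a classical lattice gas of $N=LM/4$ molecules, at most one per site. The piston sits between two columns.

We need two facts about a sum $X$ of independent zero-or-one variables with mean $\mu$ and variance $\sigma^2$; both are collected in Ref. [18].

- $P(X=k)$ differs from the Gaussian density $(2\pi\sigma^2)^{-1/2}e^{-(k-\mu)^2/2\sigma^2}$ by at most $C/\sigma^2$. In particular, it is at most $C/\sqrt{1+\sigma^2}$.
- An integer $\mu$ is a most probable value. By Chebyshev's inequality, $P(X=\mu)\ge c/\sqrt{1+\sigma^2}$.

Here $c$ and $C$ are absolute positive constants. For large $\sigma$, split $X$ into two parts of comparable variance. If $X=k$, one part deviates from its mean by at least $|k-\mu|/2$. Applying Chebyshev's inequality to that part, and the first fact to the other, gives

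$$P(X=k)\le\frac{C\sigma}{\sigma^2+(k-\mu)^2}.\tag{17}$$

We begin with the upper bound. *Allow arbitrary nearest-neighbor, wall and piston forces, such that adding one molecule changes the energy by at most $J$. Then, for every insertion point and with an absolute constant $C$,*

$$W\le\tfrac12k_BT\ln N+J+Ck_BT.\tag{18}$$

Color the sites as a checkerboard. Each color has $2N$ sites, and at least one color holds $k_0\ge N/2$ molecules. Fix such a color and condition on the occupations of the other. The remaining sites are then independent zero-or-one variables, conditioned to have the sum $k_0$. Their odds lie within a factor $e^{2\beta J}$ of one another.

Multiplying all the odds by a common factor does not change the conditioned law, so we can arrange that the mean sum is $k_0$. The average occupation is then between $1/4$ and $1/2$, and each site has variance at least $e^{-2\beta J}/12$.

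Let $X$ and $Y$ be the sums to the left and right of the piston. The two facts give

$$P(X=k\,|\,X+Y=k_0)\le C\sqrt{\frac{1+\sigma_X^2+\sigma_Y^2}{(1+\sigma_X^2)(1+\sigma_Y^2)}}\le\frac{C'}{\sqrt{1+\min(\sigma_X^2,\sigma_Y^2)}}.$$

If $p_n(\ell)>0$, the two compartments contain at least $(n-1)/2$ and $(N-n-1)/2$ sites of the chosen color. Adding the contributions of the two colors, we find

$$\hat p_n\le \frac{Ce^{\beta J}}{\sqrt{1+\min(n,N-n)}}.$$

Hence $\sum\hat p_n\le Ce^{\beta J}\sqrt N$, and Eq. (5) proves Eq. (18). In particular, such a gas can approach Eq. (1) only at temperatures of order $J/\ln N$ or lower, the scale used in Sec. III.

We now attain Eq. (18) up to a constant. Let adjacent molecules attract with energy $V$, the end walls with energy $V$, and each face of the piston with energy $V/2$. The piston cuts the bonds which it crosses. Put $w=e^{-\beta V/2}$, and let $M$ be the least even integer with $(3w)^M\le L^{-3}$, so that $M=O(\ln L)$.

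*There is an absolute constant $w_0>0$ such that, at any fixed temperature with $w\le w_0$, insertion at $\ell_*=L/2$ gives*

$$W\ge\tfrac12k_BT\ln N-O(1)\qquad(L\to\infty).\tag{19}$$

From here on the constants may depend on $T$, but not on $L$, which is taken large.

Represent the end wall by a fully occupied column $0$, and call a bond broken if exactly one of its ends is occupied. A compartment with $m$ molecules has the energy $\frac V2(\text{number of broken bonds})-2Vm-\frac V2M$. Let $P$ be the measure on a compartment of $\ell$ columns which has a weight $w$ per broken bond and no constraint on $m$. This is an Ising model in zero field. If $P_\ell(m)$ is its probability of holding $m$ molecules, then

$$p_n(\ell)\propto P_\ell(n)\,P_{L-\ell}(N-n).\tag{20}$$

We shall show that $P_\ell$ has a peak of height $(M\ell)^{-1/2}$, corresponding to a compartment full of liquid. Below the peak it has a plateau, corresponding to a film of variable thickness. The role of such flat interfaces in the canonical Ising model is well known (see, e.g., Ref. [19]). We derive the estimates we need from the Peierls argument and the FKG inequality [20].

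**Contours.** Add to each square a diagonal which carries no energy, with the same orientation everywhere. The lines separating occupied from empty sites then form disjoint contours. Each is a closed loop or an arc with both ends on the piston.

The length $|\Gamma|$ of a contour is the number of broken bonds which it crosses, not counting diagonals. Its interior is the side away from the wall. We call $\Gamma$ *winding* if it is a loop around the tube. Exchanging occupied and empty sites in the interiors shows that given contours are all present with probability at most $\prod w^{|\Gamma|}$.

A winding contour has length at least $M$. Its *position* is the least $j$ for which it crosses the bond between columns $j$ and $j+1$ in a fixed row. There are at most $3^r$ winding contours of length $r$ at each position, so

$$\sum_{\text{winding}}w^{|\Gamma|}\le2L^{-2}.$$

A nonwinding contour of length $r$ encloses at most $r$ consecutive columns and at most $\min(r,M)$ rows. At most $r^23^r$ such contours enclose a given site.

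Let $\mathcal C_x$ be the cluster of empty sites containing $x$, with diagonals counted as connections. It is the empty set if $x$ is occupied. Each cluster lies inside one contour. With $s=\lceil\ln^2L\rceil$ and $w_0$ small, we obtain

$$P(x\text{ empty})\le\tfrac1{10},\qquad\langle|\mathcal C_x|\rangle\le C,\qquad P(\mathcal C_x\text{ reaches }s\text{ columns from }x)\le3L^{-2}.\tag{21}$$

Let $Y$ now be the number of empty sites. Without a winding contour, $Y$ is at most the sum of the interior areas $|\mathrm{int}\,\Gamma|$. Since $e^{|\mathrm{int}\,\Gamma|/M}-1\le e^{|\Gamma|}|\mathrm{int}\,\Gamma|/M$, we have

$$\langle e^{Y/M};\text{no winding}\rangle\le\prod_{\text{nonwinding}}\left[1+(ew)^{|\Gamma|}\frac{|\mathrm{int}\,\Gamma|}{M}\right]\le\exp\Big[\ell\sum_rr^2(3ew)^r\Big]\le e^{\ell/20}.$$

It follows that

$$P(\text{no winding contour},\ Y>M\ell/10)\le e^{-\ell/20}.\tag{22}$$

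**The peak.** Write $P^S$ for $P$ conditioned on all sites of $S$ being occupied. For any sets $S$ and $S'$,

$$0\le P^{S\cup S'}(x\text{ occupied})-P^S(x\text{ occupied})\le P(\mathcal C_x\cap S'\ne\emptyset).\tag{23}$$

The first inequality is FKG. For the second, condition $P^S$ on the union $F$ of the empty clusters which meet $S'$. The border of $F$ and the rest of $S'$ are then occupied. Outside $F$, the law is the same as if $F$ were occupied too, and by FKG it dominates $P^{S\cup S'}$. The difference in Eq. (23) is thus at most $P^S(x\in F)$, which is at most $P(x\in F)$ by FKG again.

Let $X$ be the number of molecules after exchanging occupied and empty sites in any fixed region. Equations (21) and (23) have three consequences.

1. Taking $S'$ to be one site bounds the covariances, so $X$ has variance at most $CM\ell$ under every $P^S$.
2. Conditioning on $S'$ shifts the mean of $X$ by at most $C|S'|$.
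3. The mean numbers of molecules in compartments of $\ell$ and $\ell+1$ columns differ by at most $CM$. Indeed, the two measures agree on the first $\ell$ columns once column $\ell$ is conditioned to be full.

Put $\Omega=M\ell$, and suppose that $\Omega$ is large and $|S|\le\Omega/4$. Condition on one checkerboard color. The free sites of the other color are independent, with odds between $w^4$ and $w^{-4}$. So $X$ is a constant plus a sum of independent zero-or-one variables, with variance of order $\Omega$.

The conditional mean of $X$ has variance at most $C\Omega$ about the overall mean $\bar X$. Averaging the Gaussian approximation and Eq. (17), with Chebyshev's inequality for the conditional mean, gives

$$P^S(X=k)\ge\frac c{\sqrt\Omega}\quad\text{if }|k-\bar X|\le2\sqrt\Omega,\qquad P^S(X=k)\le\frac{C\sqrt\Omega}{\Omega+(k-\bar X)^2}\quad\text{for all }k.\tag{24}$$

With $S$ empty and no exchange, the first bound describes the peak of $P_\ell$.

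**The plateau.** Let $L/2\le\ell\le L$ and $k\le M\ell/2$. For a winding contour $\Gamma$, let $S_\Gamma$ be the set of ends of the bonds and diagonals which it crosses. Let $X_\Gamma$ be the number of molecules after an exchange in its interior.

This exchange maps the configurations containing $\Gamma$ bijectively onto those in which $S_\Gamma$ is all occupied or all empty. It divides the weight by $w^{|\Gamma|}$. Hence

$$P_\ell(k)=\sum_{\Gamma\text{ winding}}w^{|\Gamma|}\,P(S_\Gamma\text{ occupied})\,P^{S_\Gamma}(X_\Gamma=k)+O(L^{-4}).\tag{25}$$

The error has three sources. Configurations without a winding contour are controlled by Eq. (22). Those with $\nu\ge2$ winding contours are overcounted, by at most $\langle\nu(\nu-1)\rangle\le4L^{-4}$. Finally, an empty $S_\Gamma$ requires a winding contour, so the omitted terms add up to at most $(2L^{-2})^2$.

Contours longer than $s$ contribute less than any power of $1/L$. The shorter contours whose position is within $3s$ of either end contribute $O(sL^{-7/2})$, by Eq. (24).

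For a remaining contour at position $j$, write $P(S_\Gamma\text{ occupied})$ as a product of $O(s)$ successive conditional probabilities, each at least $0.9$. Condition in addition on columns $j\pm2s$ being full. By Eqs. (21) and (23), each factor changes by at most $3L^{-2}$. The new product $\pi_\Gamma$ depends only on the shape of $\Gamma$, and not on $j$ or $\ell$. Thus $P(S_\Gamma\text{ occupied})=(1+o(1))\pi_\Gamma$ uniformly. Define

$$\Theta=\sum_{\text{shapes},\ |\Gamma|\le s}w^{|\Gamma|}\pi_\Gamma.$$

The straight contour alone gives $\Theta\ge(0.81w)^M\ge L^{-13/4}$, if $w_0$ is small. All the errors above are therefore much smaller than $\Theta/M$.

It remains to sum over $j$ for each shape. Let $\bar X_j$ be the mean number of molecules after an exchange in columns $j+1,\dots,\ell$. By Eq. (21), $\bar X_j$ rises from at most $0.1M\ell$ to at least $0.9M\ell$, in steps between $0.8M$ and $M$. The mean of $X_\Gamma$ under $P^{S_\Gamma}$ is $\bar X_j+O(Ms)$, and $Ms\ll\sqrt\Omega$.

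The upper bound in Eq. (24) therefore sums over $j$ to at most $C/M$. If $k\ge M\ell/8$, at least $\sqrt\Omega/M$ positions, all far from the ends, satisfy $|\bar X_j-k|\le\sqrt\Omega$. The lower bound then sums to at least $c/M$. We conclude that

$$P_\ell(k)\le\frac{C\Theta}M\quad\Big(k\le\frac{M\ell}2\Big),\qquad P_\ell(k)\ge\frac{c\Theta}M\quad\Big(\frac{M\ell}8\le k\le\frac{M\ell}2\Big),\tag{26}$$

with the same $\Theta$ for all $L/2\le\ell\le L$.

**The work.** At insertion $M\ell_*=2N$. In Eq. (20), the upper bound (26) applies to every $n$. The lower bound applies to both factors when $N/4\le n\le3N/4$. Hence $p_n\le C/N$ for all $n$.

Suppose the outcome satisfies $\sqrt N\le n\le N/2$. Choose $\ell$ so that the mean of $P_\ell$ is within $CM$ of $n$. This mean lies between $0.9M\ell$ and $M\ell$, so $\ell\le L/7$ and $M\ll\sqrt{M\ell}$. Equation (24) gives $P_\ell(n)\ge c/\sqrt N$.

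The other compartment has at least $6L/7$ columns. The fraction $(N-n)/[M(L-\ell)]$ lies between $1/8$ and $7/24$, so Eq. (26) gives

$$\hat p_n\ge\frac{P_\ell(n)P_{L-\ell}(N-n)}{\sum_mP_\ell(m)P_{L-\ell}(N-m)}\ge c\,P_\ell(n)\ge\frac{c'}{\sqrt N}.$$

By reflection, the same bound holds for $N/2\le n\le N-\sqrt N$. The other outcomes have total probability $O(N^{-1/2})$, and their terms in Eq. (4) are nonnegative. Therefore

$$\frac{W}{k_BT}\ge\big(1-O(N^{-1/2})\big)\ln(c\sqrt N),$$

which proves Eq. (19). Together with Eq. (18), it proves Eq. (3).

The factor $\frac12$ has a simple meaning. The demon learns the number of molecules in a film exactly, and acquires the information $\ln N+O(1)$. The piston responds only to the thickness of the film. At a fixed temperature the thickness determines that number only to within about $\sqrt N$, so half of the information is lost when the piston is withdrawn.

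## VI. SUMMARY

Zurek's quantum engine earns back the thermodynamic cost of one bit. We have shown that the same cycle, with one piston and no other control, can earn back the cost of all the $\log_2(N+1)$ bits available from counting $N$ molecules. Fixed nearest-neighbor forces and wetting walls suffice, and Eq. (9) bounds the error explicitly. Bare walls suffice for $N\ge3$ if the pair potential may be designed.

At a fixed low temperature, a classical liquid delivers $\frac12k_BT\ln N+O(1)$. No classical nearest-neighbor gas on such a tube, at the same filling and with bounded forces, does better by more than a constant.

The second law is respected throughout, since the reset costs at least $k_BTI\ge W$. In the engine of Sec. III the unavoidable loss $k_BTI-W$ is bounded through Eq. (15), and is exponentially small in the inverse temperature.

All these results are quasistatic. Molecules must have time to pass from one film to the other, and we make no claim about power. We have proved the fixed-temperature law only for classical gases. Whether it holds for quantum liquids, and whether the work of the contact-interacting bosons of Ref. [6] remains bounded, are not settled here.

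## REFERENCES

1. L. Szilard, *Z. Phys.* 53:840 (1929).
2. W. H. Zurek, "Maxwell's Demon, Szilard's Engine and Quantum Measurements," in *Frontiers of Nonequilibrium Statistical Physics*, G. T. Moore and M. O. Scully, eds. (Plenum, New York, 1986); quant-ph/0301076.
3. C. H. Bennett, *Int. J. Theor. Phys.* 21:905 (1982).
4. T. Sagawa and M. Ueda, *Phys. Rev. Lett.* 100:080403 (2008).
5. S. W. Kim, T. Sagawa, S. De Liberato and M. Ueda, "Quantum Szilard Engine," *Phys. Rev. Lett.* 106:070401 (2011).
6. J. Bengtsson, M. Nilsson Tengstrand, A. Wacker, P. Samuelsson, M. Ueda, H. Linke and S. M. Reimann, *Phys. Rev. Lett.* 120:100601 (2018); arXiv:1701.08138.
7. J. Song et al., "Optimal Work Extraction and Mutual Information in a Generalized Szilárd Engine," arXiv:1910.04191.
8. P. S. Pal and A. M. Jayannavar, "Interacting Multi-particle Classical Szilard Engine," arXiv:1701.07188.
9. J. M. Horowitz and J. M. R. Parrondo, "Designing Optimal Discrete-Feedback Thermodynamic Engines," *New J. Phys.* 13:123019 (2011).
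10. M. Plesch, O. Dahlsten, J. Goold and V. Vedral, "Maxwell's Daemon: Information versus Particle Statistics," *Sci. Rep.* 4:6995 (2014).
11. J. Bengtsson, M. Nilsson Tengstrand and S. M. Reimann, "Bosonic Szilard Engine Assisted by Feshbach Resonances," arXiv:1803.07918.
12. O. Chor et al., "A Many-Body Szilárd Engine with Giant Number Fluctuations," arXiv:2211.10961.
13. J. M. R. Parrondo, *Chaos* 11:725 (2001).
14. T. Sagawa and M. Ueda, *Phys. Rev. Lett.* 104:090602 (2010).
15. F. C. Alcaraz, S. R. Salinas and W. F. Wreszinski, *Phys. Rev. Lett.* 75:930 (1995); C.-T. Gottstein and R. F. Werner, cond-mat/9501123.
16. T. Koma and B. Nachtergaele, "The Spectral Gap of the Ferromagnetic XXZ Chain," *Lett. Math. Phys.* 40:1 (1997); cond-mat/9512120.
17. B. Simon, *Functional Integration and Quantum Physics* (Academic Press, New York, 1979).
18. J. Pitman, "Probabilistic Bounds on the Coefficients of Polynomials with Only Real Zeros," *J. Combin. Theory A* 77:279 (1997). The two facts used here are due to Platonov and to Darroch.
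19. S. B. Shlosman, "The Droplet in the Tube: A Case of Phase Transition in the Canonical Ensemble," *Commun. Math. Phys.* 125:81 (1989).
20. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, Cambridge, 2017), Chap. 3.
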